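\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Li}{Li}

\title[Sharp thresholds for hook number inequalities]{Sharp thresholds for hook number inequalities in odd and distinct partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_h(n)$ and $b_h(n)$ count the hooks of length $h$ in the partitions of $n$ into odd parts and into distinct parts. Craig, Dawsey and Han showed that for each $h\ge2$ one has $a_h(n)\ge b_h(n)$ beyond some unspecified point $N_h$. We prove that $N_h<100h^2$ for every $h\geq 2$, and for large $h$ we describe the whole set of $n$ for which the inequality fails. The last failure is at $N_h\sim0.7594\ldots h^2$, and we locate it up to an error $O(1/h)$ before rounding. When $n\equiv h\pmod 2$ there is exactly one other transition, at $n\sim(\pi h)^{4/3}/3$. The proofs use new generating functions and asymptotic formulas that are uniform in $h$.
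\end{abstract}

\maketitle

\section{Introduction}

A \emph{partition} $\mu$ of $n$ is a sequence $\mu_1\ge\dots\ge\mu_\ell$ of positive integers with sum $|\mu|=n$. Its \emph{Ferrers diagram} has $\mu_i$ cells in row $i$. The \emph{arm} and \emph{leg} of a cell are the numbers of cells to its right and below it, and its \emph{hook number} is their sum plus one. We write $p(n)$ for the number of partitions of $n$, with $p(x)=0$ unless $x$ is a nonnegative integer. By Euler's theorem, the sets $\cO(n)$ and $\cD(n)$ of partitions of $n$ into odd parts and into distinct parts have the same size $d(n)$. For background see \cite{Andrews}.

Let $a_h(n)$ and $b_h(n)$ be the total numbers of cells with hook number $h$ in $\cO(n)$ and in $\cD(n)$. Both vanish for $n<h$, and both sum over $h$ to $nd(n)$. Andrews \cite{A} showed that $a_1(n)\le b_1(n)$. Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW} predicted the opposite for longer hooks.

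\begin{conjecture}[\cite{BBCFW}]\label{conj}
For each $h\ge2$ there is an integer $N_h\geq 0$ such that $a_h(n)\ge b_h(n)$ for all $n>N_h$.
\end{conjecture}

We always take $N_h$ to be the least such integer. In \cite{BBCFW} it is proved that $N_2=0$ and $N_3=7$, and the values $8,18,16,34,34,56,59$ are conjectured for $N_4,\dots,N_{10}$. Craig, Dawsey and Han \cite{CDH} proved Conjecture \ref{conj} by showing that $a_h(n)/b_h(n)$ has a limit $\gamma_h>1$ for each fixed $h\geq2$. They also showed that $\gamma_h\to\log4/\log3$. They point out that their proof is not effective, and suggest from the data that $N_h$ grows like $0.6h^2$. Later work treats other families of partitions, again for fixed hook length; see for example \cite{BDG,Cos,DKKY}. We know of no earlier bound for $N_h$ with $h\ge4$.

Our main theorem describes all failures of the inequality when $h$ is large. Let $y_0=0.3532\ldots$ be the real root of $y^3+2y^2+2y=1$, and put $t_0=-\log y_0$.

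\begin{theorem}\label{main}
For each sufficiently large $h$ there is an integer $M_h$ such that, for every $n\ge h$,
\[
a_h(n)<b_h(n)\iff
\begin{cases}
n\le N_h&\text{if } n\not\equiv h\pmod2,\\
M_h\le n\le N_h&\text{if } n\equiv h\pmod 2.
\end{cases}
\]
As $h\to\infty$ we have
\begin{align*}
N_h&=\left\lfloor \kappa_2h^2+\kappa_1h+\kappa_0+O(1/h)\right\rfloor,\qquad \kappa_2=\frac{\pi^2}{12t_0^2}=0.7594\ldots,\\
M_h&=\frac{(\pi h)^{4/3}}3-\frac{16\pi}{27}h\log h+O(h).
\end{align*}
The constants $\kappa_1,\kappa_0$ are given exactly in \eqref{kappa}. Numerically $\kappa_1\approx1.443$, while $\kappa_0\approx-200.3$ for even $h$ and $\kappa_0\approx-190.2$ for odd $h$.
\end{theorem}

\begin{remark}
Together with \cite{A,CDH}, the theorem covers all but finitely many pairs $(h,n)$. It shows that the constant $0.6$ suggested by the small cases is not the limiting one. The formula for $N_h$ is not accurate for $h\le10$.
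\end{remark}

We also make the inequality effective for every $h$.

\begin{theorem}\label{effective}
For all $h\ge2$ and $n\ge100h^2$ we have $a_h(n)\ge b_h(n)$.
\end{theorem}

The two thresholds in Theorem \ref{main} are explained by the following formulas, which require no relation between the sizes of $h$ and $n-h$. For $0\le y\le1$, let $u=u(y)\in[0,1]$ be the solution of $u(1+u)=2y$.

\begin{theorem}\label{uniform}
Put $m=n-h$, $z=\pi/\sqrt{12m}$ and $y=e^{-hz}$. As $\min(h,m)\to\infty$,
\[
a_h(n)\sim\frac{\log(1+y)}{yz}\,d(m)+\frac h2\,p\Big(\frac m2\Big),\qquad
b_h(n)\sim\frac{\log(1+y+u)}{2yz}\,d(m).
\]
\end{theorem}

The first term for $a_h(n)$ equals the term for $b_h(n)$ at $y=y_0$. The second term occurs only for even $m$, and takes over when $h$ passes $m^{3/4}$.

As in \cite{CDH}, which follows Bessenrodt and Han \cite{BH}, we sort cells by arm, leg and column. The new step is that the sum over columns telescopes, leaving a statistic of the first column alone. We carry this out in Section \ref{GF}. Section \ref{Prelim} collects standard estimates. In Section \ref{Asymp} we prove Theorem \ref{uniform} and a finer expansion for $h\asymp\sqrt n$. Section \ref{Eval} proves Theorems \ref{main} and \ref{effective}, and Section \ref{Final} lists what remains open.

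\section{Generating Functions}\label{GF}

We use the usual symbols $(x;q)_k$ and $\binom kj_q$, and put
\[
Q=q^2,\qquad L_k=\frac{q^k}{1-q^k},\qquad D=D(q)=(-q;q)_\infty=\frac1{(q;Q)_\infty}.
\]
Define $\cA_h$ and $\cB_h$ by $\sum_na_h(n)q^n=D\cA_h$ and $\sum_nb_h(n)q^n=D\cB_h$.

For $0<q<1$, let $\PP_\cO$ and $\PP_\cD$ give mass $q^{|\mu|}/D$ to each partition into odd, respectively distinct, parts. These are the models of Fristedt \cite{F} and Vershik \cite{V}, in which the multiplicities of the parts are independent. Then $\cA_h$ and $\cB_h$ are the expected numbers of hooks of length $h$. Multiplying a probability by $D$ gives the generating function of the event, so the identities below are also identities of power series.

Among the parts that are at least $c$, suppose that the $r$th smallest is $e$. Its cell in column $c$ has leg $r-1$ and hook number $e-c+r$. Let $\nu(k)$ be the number of parts that are at most $k$, and let $R_h$ be the number of cells in the first column with hook number at most $h$. Then, for $r\geq1$,
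\begin{equation}\label{Rnu}
R_h\ge r\iff\nu(h+1-r)\ge r.
\end{equation}
Let $P_h^\cO$ and $P_h$ be the probabilities, under $\PP_\cO$ and $\PP_\cD$, that the first column contains the hook number $h$.

\begin{theorem}\label{gf}
For $h\ge1$ we have
\begin{align}
\cA_h&=P_h^\cO+S_h+S_{h-1},\qquad S_h:=\sum_{h/2<k\le h}L_{2k}\,\PP_\cO(R_h\ge2k-h),\label{gfa}\\
\cB_h&=\sum_{1\le r\le h/2}L_{h+1-2r}\,\PP_\cD(R_{h-1}\ge r)+\mathbf 1_{h\ \mathrm{odd}}\sum_{l>h/2}\frac{\PP_\cD(\nu(l)=l)}{1-q^l}.\label{gfb}
\end{align}
\end{theorem}

\begin{proof}
Fix $r$, put $x=q^c$, and let $\Pi(c)$ be the probability that column $c$ has a cell with hook number $h$ and leg $r-1$.

We begin with distinct parts. Put $k=h-r$. We need exactly $r-1$ parts in $[c,c+k-1]$ and a part $c+k$, so
\begin{equation}\label{PiD}
\Pi(c)=\binom k{r-1}_q\frac{q^{\binom{r-1}2+k}x^r}{(-x;q)_{k+1}}.
\end{equation}
Suppose $r\le h/2$, and let $F(c)$ be the probability of at least $r$ parts in $[c,c+k-1]$. The events defining $F(c)$ and $F(c+1)$ can differ only if there are exactly $r-1$ parts in $[c+1,c+k-1]$. Therefore
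\[
F(c)-F(c+1)=\binom{k-1}{r-1}_q\frac{q^{\binom r2}x^{r-1}}{(-xq;q)_{k-1}}\left(\frac x{1+x}-\frac{xq^k}{1+xq^k}\right)=\frac{\Pi(c)}{L_{k-r+1}}.
\]
Summing over $c$ and using \eqref{Rnu} gives the first sum in \eqref{gfb}.

The remaining case is $h=2r-1$. Then $\Pi(c)=F_r(c)$, where $F_l(c)$ is the probability that $c,\dots,c+l-1$ are all parts. We have
\[
F_l(c)-F_{l+1}(c)=\frac{F_l(c)}{1+xq^l}=\frac{F_l(c)-F_l(c+1)}{1-q^l}.
\]
Summing over $c\ge1$ and $l\ge r$ gives the second sum.

Now consider odd parts, and let $c$ be odd. Then $h-r=2j$ must be even, and
\begin{equation}\label{PiO}
\Pi(c)=\frac{(Q^r;Q)_j}{(Q;Q)_j}\,x^rQ^j(x;Q)_j.
\end{equation}
The probability $F(c)$ of at least $r$ parts in $[c,c+2j]$ is the sum of \eqref{PiO} with $j$ replaced by $0,\dots,j$ and $r$ fixed. We claim that
\[
F(c)-F(c+2)=\frac{(Q^r;Q)_{j+1}}{(Q;Q)_j}\,x^r(xQ;Q)_j=\frac{\Pi(c+2)}{L_{2(r+j)}}.
\]
The second equality is immediate. The first holds for $j=0$, and on passing from $j-1$ to $j$ both of its sides increase by
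\[
\frac{(Q^r;Q)_j}{(Q;Q)_j}\,x^rQ^j(xQ;Q)_{j-1}\,(1-x-Q^r+xQ^{r+j}).
\]
Summing over odd $c$ and putting $k=r+j$, we see that the columns $3,5,\dots$ contribute $S_h$. The hook numbers in an even column are those in the next column increased by one, so the even columns contribute $S_{h-1}$.
\end{proof}

For distinct parts we will also need a recurrence.

\begin{lemma}\label{rec}
For $h\ge3$ and $y=q^h$ we have
\[
(1-y)(\cB_{h-1}-\cB_{h+1})=y+P_{h-1}-y(P_h+2P_{h-1}+P_{h-2}).
\]
\end{lemma}

\begin{proof}
For $0\le j\le h/2$, put $k=h-j$ and
\[
\omega_j=\PP_\cD(\nu(k)=j)=\binom kj_q\frac{q^{j(j+1)/2}}{(-q;q)_k}.
\]
Then $\PP_\cD(\nu(k-1)\ge j)-\PP_\cD(\nu(k)\ge j+1)=\omega_j(1-q^{k-j})/(1-q^k)$. Hence \eqref{gfb} gives
\[
\cB_{h-1}-\cB_{h+1}+L_h=\sum_{0\le j\le h/2}\frac{q^{k-j}\omega_j}{1-q^k},
\]
where the term $j=h/2$ comes from the second sum in \eqref{gfb}. Multiply by $1-y=q^j(1-q^k)+(1-q^j)$. By \eqref{PiD}, the right side becomes $y\sum_jq^{-j}\omega_j+P_{h-1}$.

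Let $P_h(x)$, with $x=q^c$, be the probability that column $c$ contains the hook number $h$. Conditioning on whether $c$ is a part gives
\[
(1+x)P_h(x)=P_{h-1}(qx)+xP_{h-2}(qx).
\]
A column cannot contain both $h$ and $h+1$. It contains neither exactly when, for some $j$, there are $j$ parts in $[c,c+k-1]$ and $c+k$ is not a part. Thus
\[
1-P_h(x)-P_{h+1}(x)=\sum_j\binom kj_q\frac{q^{\binom j2}x^j}{(-x;q)_{k+1}}.
\]
These are identities between rational functions of $x$, so we may set $x=1$. This gives $\sum_jq^{-j}\omega_j=2-P_h-2P_{h-1}-P_{h-2}$.
\end{proof}

\section{Preliminaries}\label{Prelim}

From now on $c$ and $C$ denote positive constants that may change from line to line, and $\sigma=(-1)^h$.

\subsection{Estimates for $d(n)$ and $p(n)$}
The transformation law of the eta function gives
\begin{equation}\label{eta}
D(e^{-w})=2^{-1/2}\exp\Big(\frac{\pi^2}{12w}+\frac w{24}\Big)\big(1+O(e^{-c/|w|})\big)
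\end{equation}
as $w\to0$ with $|\arg w|\le\pi/4$. On the integers both $d$ and $p$ are nondecreasing, and (see \cite{Andrews,Hagis})
\begin{equation}\label{HR}
d(x)\sim\frac{e^{\pi\sqrt{x/3}}}{4\cdot3^{1/4}x^{3/4}},\qquad p(\lfloor x/2\rfloor)\sim\frac{e^{\pi\sqrt{x/3}}}{2\sqrt3\,x}.
\end{equation}
Put $z=\pi/\sqrt{12x}$. Then $d(x-k)\sim e^{-kz}d(x)$ uniformly for $0\le k\le x^{2/3}$, and all larger $k$ together contribute $O(d(x)e^{-cx^{1/6}})$. Consequently
\begin{equation}\label{Lcoef}
[q^x]DL_k\sim\frac{d(x)}{e^{kz}-1}\qquad\text{uniformly for }1\le k\le4x^{3/5}.
\end{equation}
Cauchy's estimate gives, for $F$ holomorphic in the unit disc,
\begin{equation}\label{Cauchy}
[q^x]F\ll x^{3/4}d(x)\max_{|q|=e^{-z}}|F(q)|/D(e^{-z}).
\end{equation}
Finally, the first term of Rademacher's series gives $p(x)$ with relative error $O(e^{-c\sqrt x})$. Put $\zeta=\pi/\sqrt{6x}$. The logarithm of that term has first derivative $\zeta+O(\zeta^2)$, and its second derivative is negative and of order $\zeta^3$. So for large $x$ and $1\le i\le x^{2/3}$,
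\begin{equation}\label{pratio}
\begin{gathered}
\frac{p(x-i)}{p(x)}=e^{-i\zeta}\big(1+O(i\zeta^2+i^2\zeta^3)\big),\\
\frac{p(x+1-i)}{p(x+1)}-\frac{p(x-i)}{p(x)}\asymp i\zeta^3e^{-i\zeta}.
\end{gathered}
\end{equation}

\subsection{Small parts of partitions into distinct parts}
The next lemma is a variant of an inequality of Erd\H os, Nicolas and Szalay \cite{ENS}. It uses Harris's inequality \cite{Harris}: an increasing and a decreasing function of a uniformly random subset have nonpositive covariance.

\begin{lemma}\label{harris}
Let $\mathcal F$ be a family of subsets of $\{1,\dots,k\}$ that is closed under taking supersets. Let $f(x)$ count the $\mu\in\cD(x)$ with $\mu_1>k$ whose parts up to $k$ form a set in $\mathcal F$. Then $f(x)\le2^{-k}|\mathcal F|d(x)$. If $x>2k^2$, then also $f(x)\ge2^{-k}|\mathcal F|d(x-k^2)$.
\end{lemma}

\begin{proof}
Let $\rho(x)$ count the nonempty partitions of $x$ into distinct parts greater than $k$. Increasing the largest part shows that $\rho$ is nondecreasing on $\mathbb Z$. We have $f(x)=\sum_{S\in\mathcal F}\rho(x-\sum S)$, and the same sum over all subsets $S$ is at most $d(x)$. Harris's inequality gives the upper bound. The lower bound follows from $f(x)\ge|\mathcal F|\rho(x-k^2)$ and $d(x-k^2)\le2^k\rho(x-k^2)$.
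\end{proof}

By \eqref{gfb}, the constant $\beta_h=\lim_{z\to0}z\cB_h(e^{-z})$ of \cite{CDH} equals
\[
\beta_h=\sum_{1\le r\le h/2}\frac{\PP(\mathrm{Bin}(h-r,\frac12)\ge r)}{h+1-2r}+\mathbf 1_{h\ \mathrm{odd}}\sum_{l>h/2}\frac1{l2^l}.
\]
It is shown in \cite[Section 5]{CDH} that $\beta_{2j}$ increases and $\beta_{2j+1}$ decreases to $\frac12\log3$. Thus $\beta_h\le\beta_5=\log2-\frac9{64}$ for $h\ge4$.

Apply Lemma \ref{harris} to each term of \eqref{gfb}, and use $\sum_{i\ge1}d(n-ik)\le\frac1k\sum_{j<n}d(j)$. For $h\ge4$ we obtain
\begin{equation}\label{bupper}
b_h(n)\le\beta_h\sum_{j<n}d(j)+\tfrac14d(n)+2^h+n.
\end{equation}
Here $\frac14d(n)$ accounts for the constant terms of the factors $1/(1-q^l)$, $l\ge3$, and $2^h+n$ accounts for the partitions excluded by the condition $\mu_1>k$.

For larger $h$ we use concentration around the limit shape. Let $q=e^{-z}$ with $0<z\le1$. Note first that for each fixed integer $a\ge1$,
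\begin{equation}\label{mgf}
\EE_\cD\,q^{-a\ell}=\prod_{i=0}^{a-1}(1+q^{-i})=O(1).
\end{equation}

\begin{lemma}\label{conc}
Put $y=q^h$, $\xi_0=\xi_0(y)=\log\frac2{1+u}$ and $r_0=\xi_0/z$. Then $r_0\asymp\min(h,1/z)$ and $r_0\le h/3$. For fixed $\varepsilon>0$ we have $\PP_\cD(|R_h-r_0|>\varepsilon r_0)\ll e^{-cr_0}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{xi0}
ye^{\xi_0}=u,\qquad ye^{2\xi_0}=\frac{2u}{1+u},\qquad 1-y=\frac{(1-u)(2+u)}2.
\end{equation}
Hence $\xi_0\asymp1-y$ and $ye^{3\xi_0}\le1$. The variable $\nu(k)$ is a sum of independent indicators with mean $z^{-1}\log\frac2{1+q^k}+O(1)$. For $k=h-r_0+O(1)$ this mean is $r_0+O(1)$. Now apply \eqref{Rnu} and Chernoff's bound.
\end{proof}

\section{Asymptotics for $a_h(n)$ and $b_h(n)$}\label{Asymp}

\subsection{Long hooks}
Put $E=1/(Q;Q)_\infty$, $\Psi=\sum_{j\ge0}q^{j(j+1)/2}$ and $\Theta=\sum_{j\in\mathbb Z}(-1)^jq^{2j^2}$. Gauss's identities say that $D=E\Psi$ and $1/(-Q;Q)_\infty=E\Theta$. Define
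\begin{gather*}
U_+=\frac{1+q^2}{1-q^2},\qquad U_-=\frac{2q}{1-q^2},\\
V_\sigma=\frac14+\sum_{k\ge1}\Big((-1)^{k-1}L_k-\frac{L_{2k}}2\Big)-\frac{1+q}{2(1-q)}-\sigma\Big(\frac14+\frac{1-q}{2(1+q)}\Big)\Theta.
\end{gather*}

\begin{proposition}\label{long}
If $m=n-h\ge0$ and $h\ge(m+1)^{3/5}$, then up to errors $O(d(m)e^{-ch^{1/6}})$,
\[
a_h(n)=\frac h2\,p\Big(\frac m2\Big)+[q^m](DU_\sigma+EV_\sigma),\qquad b_h(n)=[q^m]\,D\,\frac{2+q}{1-q^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $h$ is large. Work on the circle $|q|=e^{-z}$ with $z=\pi/\sqrt{12(m+1)}$, so that $hz\gg h^{1/6}$ and $1/z\ll h$. Write $F\approx G$ if $F-G\ll D(|q|)e^{-ch^{1/6}}$. By \eqref{Cauchy}, such differences can be ignored.

Take probabilities at the parameter $|q|$. In both models $\PP(\mu_1>h/4)\le\sum_{k>h/4}|q|^k$. For distinct parts $\ell\le\mu_1$, and for odd parts
\[
\EE_\cO|q|^{-\ell/2}=\prod_{k\ \mathrm{odd}}\frac{1-|q|^k}{1-|q|^{k-1/2}}\le\frac1{1-|q|^{1/2}}.
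\]
So the partitions with $\max(\mu_1,\ell)>h/4$ have probability $O(e^{-ch^{1/6}})$. By \eqref{mgf} and the Cauchy--Schwarz inequality, they can be removed from or added to the sums below. All other partitions have $R_{h-1}=R_h=\ell$, and the denominators of the factors $L$ attached to them in Theorem \ref{gf} are $1+O(|q|^{h/2})$. The second sum in \eqref{gfb} is negligible, since $\PP_\cD(\nu(l)=l)\le|q|^{l^2/2}$. Hence
\[
q^{-h}D\cB_h\approx\sum_{\mu\in\cD}q^{|\mu|}\sum_{r=1}^\ell q^{1-2r}=\frac q{1-q^2}\big((-q^{-1};q)_\infty-D\big)=D\,\frac{2+q}{1-q^2},
\]
and likewise
\begin{align*}
q^{-h}D(S_h+S_{h-1})&\approx\sum_{\mu\in\cO}q^{|\mu|}\sum_{r=1}^\ell\Big(\frac{1+q^{-1}}2q^r+\sigma\frac{1-q^{-1}}2(-q)^r\Big)\\
&=\frac{1+q}{2(1-q)}(D-E)+\sigma\frac{1-q}{2(1+q)}(D-E\Theta).
\end{align*}

It remains to treat the first column. Put $X_j=1/\big((Q;Q)_j(q^{2j+1};Q)_\infty\big)$ and $Y_l=1/(Q;Q)_l$. Both are at most $D(|q|)$ in modulus. By \eqref{PiO},
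\[
q^{-h}DP_h^\cO=\sum_{2j+l=h-1}X_j(Q^{l+1};Q)_j=\sum_{2j+l=h-1}Y_l\frac{(Q^{j+1};Q)_l}{(q^{2j+1};Q)_\infty}.
\]
If $l\ge2j$, the summand is $\approx X_j$ and $Y_l\approx E$. Otherwise it is $\approx Y_l$ and $X_j\approx E$. In both cases it is $\approx X_j+Y_l-E$, so
\[
q^{-h}DP_h^\cO\approx\Big\lceil\frac h2\Big\rceil E+\sum_{j\ge0}(X_j-E)+\sum_{l\ge0}\frac{1-\sigma(-1)^l}2(Y_l-E).
\]
The $q$-binomial theorem gives $\sum X_jx^j=D\,(qx;Q)_\infty/(x;Q)_\infty$ and $\sum Y_lx^l=1/(x;Q)_\infty$. Subtract $E/(1-x)$ and let $x\to\pm1$ to get
\begin{gather*}
\sum_j(X_j-E)=E\sum_k(-1)^{k-1}L_k,\qquad\sum_l(Y_l-E)=-E\sum_kL_{2k},\\
\sum_l(-1)^l(Y_l-E)=\tfrac12E(\Theta-1).
\end{gather*}
Adding the contributions proves the proposition.
\end{proof}

\subsection{The leading term}
\begin{proof}[Proof of Theorem \ref{uniform}]
First let $h\ge(m+1)^{3/5}$, so that $y\to0$. The $k$th coefficient of $V_\sigma$ is $O((k+1)^\varepsilon)$. By \eqref{HR} and \eqref{pratio}, $[q^m]EV_\sigma\ll m^{1/4+\varepsilon}d(m)$. Proposition \ref{long} therefore gives $a_h(n)\sim d(m)/z+\frac h2p(m/2)$ and $b_h(n)\sim3d(m)/(2z)$, as required.

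Now let $h<(m+1)^{3/5}$. The coefficients of
\[
q^{-h}DP_h^\cO=\sum_j\binom{h-1-j}j_Q\frac1{(q^{2j+1};Q)_\infty}
\]
are nondecreasing in $h$. Comparing with $h=\lceil(m+1)^{3/5}\rceil$ in the previous proof, we see that the first column contributes $O(m^{3/5}p(\lfloor m/2\rfloor))=o(d(m)/z)$ to $a_h(n)$. The same bound holds for $\frac h2p(m/2)$. Also $d(m)\sim yd(n)$, and redefining $z=\pi/\sqrt{12n}$ changes $z$ and $y$ by factors $1+o(1)$. With this $z$ it suffices to prove
\begin{equation}\label{goal}
[q^n]DS_h\sim\frac{d(n)}{2z}\log(1+y),\qquad b_h(n)\sim\frac{d(n)}{2z}\log(1+y+u).
\end{equation}

We have
\[
[q^n]DS_h=\sum_{h/2<k\le h}\ \sum_{i\ge1}\#\{\mu\in\cO(n-2ik):R_h\ge2k-h\}.
\]
Without the condition on $R_h$, this has the asymptotic value in \eqref{goal}, by \eqref{Lcoef} and comparison with an integral. Fix $K,J\ge1$. In the unconditioned sum, the terms with $2k-h>K/z$ carry a proportion $O(e^{-K})$, and those with $k>h-J$ or $2ik>n^{2/3}$ carry a proportion $o(1)$. In the other terms, \eqref{Rnu} shows that the condition holds whenever $\nu(2J+1)\ge K/z$.

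A uniform element of $\cO(n')$ has at least $x_e$ parts equal to $e$, for each odd $e\le2J+1$, with probability $d(n'-\sum ex_e)/d(n')$. So for $n'\sim n$ the variable $z\nu(2J+1)$ converges in distribution to $\sum_eZ_e/e$, where the $Z_e$ are independent standard exponentials. This sum tends to infinity almost surely as $J\to\infty$. Letting $J$ and then $K$ tend to infinity proves the first half of \eqref{goal}.

If $h\le n^{1/5}$, then $y\to1$. The bound \eqref{bupper}, together with the lower bound of Lemma \ref{harris} applied to the first sum in \eqref{gfb}, gives $b_h(n)\sim\frac12\log3\cdot d(n)/z$.

If $h>n^{1/5}$, we use Lemma \ref{conc} and \eqref{Cauchy}. The partitions with $|R_{h-1}-r_0|>\varepsilon r_0$ and the second sum in \eqref{gfb} affect $b_h(n)$ by $O(d(n)e^{-cn^{1/5}})$. This is negligible because $y\ge e^{-Cn^{1/10}}$. Letting $\varepsilon\to0$ and using \eqref{Lcoef}, we get
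\[
b_h(n)\sim\sum_{r\le r_0}\frac{d(n)}{e^{(h+1-2r)z}-1}\sim\frac{d(n)}{2z}\log\frac{1-y}{1-ye^{2\xi_0}}.
\]
By \eqref{xi0} the last quotient is $1+y+u$.
\end{proof}

\subsection{Hooks of order $\sqrt n$}
To locate $N_h$ we need two further terms. We first find them for real $q$.

\begin{proposition}\label{real}
There are real-analytic functions $A_k$ (depending on $\sigma$) and $B_k$ on $(0,1)$ with the following property. If $q=e^{-z}$, $z\to0^+$, and $y=q^h$ stays in a compact subset of $(0,1)$, then for every $K$,
\[
z\cA_h=\sum_{k<K}A_k(y)z^k+O(z^K),\qquad z\cB_h=\sum_{k<K}B_k(y)z^k+O(z^K).
\]
With $s=(1+8y)^{-1/2}$, the first coefficients are
\begin{gather*}
A_0=\log(1+y),\qquad A_1=0,\qquad A_2=\frac1{y^2}-\frac{y^2}{3(1-y^2)^2}+\frac{(1+3\sigma)y}{12(1-y)^2},\\
B_0=\tfrac12\log(1+y+u),\qquad B_1=\frac{s-s^3}8,\\
B_2=(s-s^3)\left(\frac{1-30s^2+45s^4}{256}-\frac{1+2s+3s^2}{12(1+3s)^2}\right).
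\end{gather*}
\end{proposition}

\begin{proof}[Proof for $\cA_h$]
Put $J=\lceil(h-R_h)/2\rceil$, so that
\[
S_h=\sum_{h/2<k\le h}L_{2k}-\EE_\cO\sum_{0\le j<J}L_{2h-2j}.
\]
We have $R_h=r$ exactly when the $r$ smallest parts are at most $h+1-r$ and the others are at least $h+1-r$. With $\varpi_h(j)=\binom{h-j}j_Qq^{h-2j}(q;Q)_j$, this and \eqref{PiO} give
\begin{equation}\label{Jlaw}
\PP_\cO(J=j)=\varpi_h(j)+(1-q^{2j-1})\varpi_{h-1}(j-1),\quad P_h^\cO=\sum_jq^{2j+1}\varpi_{h-1}(j).
\end{equation}
Moreover
\[
\varpi_h(j)=yq^{-2j}\frac{(q;Q)_j}{(Q;Q)_j}\prod_{a=j}^{2j-1}(1-y^2Q^{-a})\le(1-y^2)^j.
\]
Put $v=y^{-2}$. For $j\le z^{-1/3}$, Taylor's theorem gives
\[
\varpi_h(j)=y\binom{2j}j\Big(\frac{1-y^2}4\Big)^j\left(1+z\Big(\frac{5j}2-\frac{j(3j-1)}{v-1}\Big)+\cdots\right).
\]
The coefficients in the last bracket are polynomial in $j$ and rational in $y$, and the remainder after $K$ terms is $O(z^K(j+1)^{2K})$. We may therefore sum termwise, which gives complete expansions of $P_h^\cO$ and of the expectation above.

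The factor before the bracket is a negative binomial law. Its first three factorial moments are $\frac12(v-1)$, $\frac34(v-1)^2$ and $\frac{15}8(v-1)^3$. From \eqref{Jlaw} we get
\[
\EE J=\tfrac12(v-1)-\tfrac94v(v-1)z+O(z^2),\qquad\EE J(J-1)=\tfrac34(v-1)^2+O(z).
\]
Since $L_{2h-2j}=\frac1{v-1}+\frac{2jvz}{(v-1)^2}+\cdots$, the expectation is $\frac12-\frac32vz+O(z^2)$. The same holds with $h-1$ in place of $h$. As the probabilities in \eqref{Jlaw} sum to one, we also have
\[
P_h^\cO=1-\sum_j(1-q^{2j+1})\big(\varpi_{h-1}(j)+\varpi_{h-2}(j)\big)=1-2vz+O(z^2).
\]
Together these terms contribute $vz+O(z^2)$ to \eqref{gfa}.

Finally, put $f(k)=1/(e^{2kz}-1)$. Euler--Maclaurin summation gives a complete expansion of the two sums of $L_{2k}$ in $S_h+S_{h-1}$. It begins with
\[
2\int_{h/2}^hf(k)\,dk+\frac{f'(h)}6-\frac{1+3\sigma}{24}f'(h/2)+O(z^3).
\]
This yields the stated $A_0,A_1,A_2$.
\end{proof}

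\begin{proof}[Proof for $\cB_h$]
We expand $P_h$ uniformly down to $y=0$, identify the coefficients there, and then apply Lemma \ref{rec}.

\emph{Step 1: existence of an expansion.} By \eqref{PiD}, $P_h=y\sum_{0\le j<h/2}T_j(y)$, where
\[
T_j(y)=\frac{q^{\binom j2}(yq^{-2j};q)_j\,(-yq^{1-j};q)_\infty}{(q;q)_j\,D}.
\]
Fix $y_1<1$ and a small $\varepsilon>0$. For any real $y\in[0,y_1]$, let $\widehat P(y)$ be the sum of $yT_j(y)$ over the window $|jz-\xi_0(y)|\le\varepsilon$. The $j$th term of $P_h$ is the probability of an event on which $R_h=j+1$. So Lemma \ref{conc} gives $P_h=\widehat P(q^h)+O(e^{-c/z})$ whenever $q^h\le y_1$.

In the window, Euler--Maclaurin summation gives a complete uniform expansion $T_j(y)\sim z^{1/2}e^{\Phi(\xi,y)/z}\sum_kg_k(\xi,y)z^k$. Here $\xi=jz$, the $g_k$ are analytic, and
\[
\Phi=\frac{\pi^2}{12}-\frac{\xi^2}2-\Li_2(e^{-\xi})+\Li_2(ye^\xi)-\Li_2(-ye^\xi)-\Li_2(ye^{2\xi}).
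\]
We compute
\begin{gather*}
\Phi_\xi=\log\frac{(1-ye^{2\xi})^2(1+ye^\xi)}{(e^\xi-1)(1-ye^\xi)},\qquad y\Phi_y=\log\frac{(1-ye^{2\xi})(1+ye^\xi)}{1-ye^\xi},\\
\Phi_{\xi\xi}=-\frac{4ye^{2\xi}}{1-ye^{2\xi}}+\frac{2ye^\xi}{1-y^2e^{2\xi}}-\frac{e^\xi}{e^\xi-1}<0.
\end{gather*}
By \eqref{xi0}, both first derivatives vanish at $\xi=\xi_0(y)$. Hence $\Phi(\xi_0(y),y)=\Phi(\log2,0)=0$. The summand varies on the scale $z^{-1/2}$ in $j$, so the sum may be replaced by an integral with an error smaller than any power of $z$. Laplace's method now gives
\begin{equation}\label{Phat}
\widehat P(y)=\sum_{k<K}\rho_k(y)z^k+O(z^K)
\end{equation}
uniformly on $[0,y_1]$, where the $\rho_k$ are analytic on $[0,1)$ and vanish at $0$.

\emph{Step 2: the coefficients.} Put $f_{N+1}(q)=\sum_{j\ge0}[y^N]T_j(y)$. Expand the two products in the numerator of $T_j$, take $y^a$ from the first, and write $j=a+l$. Euler's identity and the $q$-binomial theorem give
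\begin{align*}
f_{N+1}(q)&=\frac1D\sum_{l\ge0}\frac{q^{\binom l2-lN}}{(q;q)_l}\sum_{a=0}^N\frac{(-1)^aq^{\binom{N+1}2+\binom a2-a(2N+1)}}{(q;q)_a(q;q)_{N-a}}\\
&=(-1)^Nq^{-N(N+1)}\binom{2N+1}N_q\prod_{i=0}^N(1+q^{-i}).
\end{align*}
We have $T_j(0)=q^{-j}\PP_\cD(\ell=j)$ and $|[y^N]T_j|\le T_j(0)\big(2q^{-2j}/(1-q)\big)^N$. Take $y=xz^2$ with $0\le x\le1$. By \eqref{mgf}, Chernoff's bound and the Cauchy--Schwarz inequality, the $j$ outside the window contribute $O(e^{-c/z})$ to each $f_i$. Hence
\[
\widehat P(xz^2)=\sum_{1\le i\le K}f_i(q)(xz^2)^i+O(z^K).
\]
Comparing powers of $x$ and $z$ with \eqref{Phat} shows that $[y^i]\rho_k=[z^k]f_i(e^{-z})$.

The product formula gives $\sum_if_i(1)y^i=(1-s)/2$ and
\[
q^{-i}f_i(q)=f_i(1)\exp\Big(\frac{i(3i+1)}4z+\frac{i(i-1)(6i-1)}{48}z^2+O_i(z^3)\Big).
\]
Let $\theta=y\,\partial_y$, so that $\theta s=-(s-s^3)/2$. Then $P_{h-1}\sim\sum_k\Omega_k(y)z^k$, where
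\begin{gather*}
\Omega_0=\frac{1-s}2,\qquad\Omega_1=\frac{3\theta^2+\theta}4\,\Omega_0=\frac{(s-s^3)(9s^2-1)}{32},\\
\Omega_2=\frac{27\theta^4+30\theta^3-11\theta^2+2\theta}{96}\,\Omega_0=\frac{(s-s^3)(31+67s^2-915s^4+945s^6)}{1024}.
\end{gather*}

\emph{Step 3: summing the recurrence.} There are unique functions $B_k$, analytic on $[0,1)$ and vanishing at $0$, that satisfy the formal version of Lemma \ref{rec}:
\[
2(1-y)\sinh(z\theta)\sum_kB_kz^{k-1}=y+\big(1-2y-2y\cosh(z\theta)\big)\sum_k\Omega_kz^k.
\]
The difference between $\cB_h$ and $\sum_{k<K}B_k(q^h)z^{k-1}$ changes by $O(z^K)$ when $h$ increases by $2$. Both quantities are $O(q^h/z^2)$, the first by \eqref{gfb} and \eqref{mgf}. After $O(z^{-1}\log(1/z))$ steps they are therefore $O(z^K)$. So the difference is $O(z^{K-2})$, and since $K$ is arbitrary the expansion follows.

Using $y=(1-s^2)/(8s^2)$, the first three equations are
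\begin{gather*}
2\theta B_0=\frac{(1-s)(1+2s)}{1+3s},\qquad2\theta B_1=\frac{(s-s^3)(3s^2-1)}8,\\
2\theta B_2+\tfrac13\theta^3B_0=\frac{(s-s^3)(3s^2-1)(1-90s^2+105s^4)}{256}.
\end{gather*}
The stated functions solve these and vanish at $s=1$.
\end{proof}

We now pass to coefficients. Put $\Delta_k(t)=A_k(e^{-t})-B_k(e^{-t})$, $\delta=t\,\partial_t$ and $\eta=3/\pi^2$, and define
\begin{gather*}
G_0=\Delta_0,\qquad G_1=\Delta_1-\eta\delta^2\Delta_0,\\
G_2=\Delta_2-\eta(\delta+1)^2\Delta_1+\eta^2\big(\tfrac12\delta^4-\delta^2\big)\Delta_0.
\end{gather*}

\begin{proposition}\label{critical}
Put $z=\pi/\sqrt{12n+1/2}$ and $X=\pi^2/(6z)$. If $n\to\infty$ and $t=hz$ stays in a compact subset of $(0,\infty)$, then
\[
a_h(n)-b_h(n)=2^{-1/2}I_0(X)\big(G_0(t)+zG_1(t)+z^2G_2(t)+O(z^3)\big),
\]
where $I_0(X)=\frac1{2\pi}\int_{-\pi}^\pi e^{X\cos\phi}d\phi\asymp z^{1/2}e^X$.
\end{proposition}

\begin{proof}
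Apply Cauchy's formula with $q=e^{-w}$, $w=z+i\omega$, $|\omega|\le\pi$. Put $\varrho=C_0z^{3/2}\sqrt{\log(1/z)}$, where $C_0$ is large.

The second sum in \eqref{gfb} contributes $O(2^{-h/2}D(|q|)/z)$ to $D\cB_h$, which is negligible. All other events in Theorem \ref{gf} depend only on the parts up to $h$. So the rest of $D\cB_h$, and all of $D\cA_h$, is a series with nonnegative coefficients times $\prod_{k>h}(1+q^k)$, respectively $\prod_{k>h,\,k\ \mathrm{odd}}(1-q^k)^{-1}$. For $h<k\le2h$, each factor has modulus at most $\exp(-c\sin^2(k\omega/2))$ times its value at $|q|$. Moreover
\[
\sum_{h<k\le2h,\ k\ \mathrm{odd}}\sin^2(k\omega/2)\gg\min(h^3\omega^2,h).
\]
This holds termwise when $\omega$ is within $1/(2h)$ of $0$ or $\pm\pi$, and by summing a geometric series otherwise. Hence the range $|\omega|\ge\varrho$ contributes $O(z^{10}e^X)$.

Next consider
\[
w(\cA_h-\cB_h)(e^{-w})-\sum_{k<K}\Delta_k(hw)w^k
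\]
on the disc $|w-z|\le2\varrho$. It is holomorphic there. By positivity of coefficients and \eqref{eta}, it is $O(z^{-C})$ with $C$ independent of $K$. On the real diameter it is $O(z^K)$ by Proposition \ref{real}. The two-constants theorem, applied to each half-disc, bounds it by $O(z^{cK-C})$ on $|w-z|\le\varrho$, with $c$ absolute. Take $K$ large and put $g(w)=\sum_{k\le2}\Delta_k(hw)w^k$. By \eqref{eta},
\[
a_h(n)-b_h(n)=\frac{2^{-1/2}}{2\pi i}\int_{z-i\varrho}^{z+i\varrho}e^{\frac X2(\frac wz+\frac zw)}g(w)\frac{dw}w+O(z^3I_0(X)).
\]

Move the path to the arc $w=ze^{i\phi}$; the two radial connecting segments are negligible. Under the weight $e^{X\cos\phi}$, the means of $\phi^2$, $\phi^4$ and $\phi^6$ are $X^{-1}+\frac12X^{-2}$, $3X^{-2}$ and $0$, each up to $O(X^{-3})$. Since $1/(2X)=\eta z$, Taylor expansion in $\phi$ gives $2^{-1/2}I_0(X)$ times
\[
g-(\eta z+\eta^2z^2)(w\partial_w)^2g+\tfrac12\eta^2z^2(w\partial_w)^4g+O(z^3),
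\]
evaluated at $w=z$. This is the stated formula.
\end{proof}

\section{Evaluating $M_h$ and $N_h$}\label{Eval}

\subsection{The sign for long hooks}
In the range of Proposition \ref{long} we have
\begin{equation}\label{diff}
a_h(n)-b_h(n)=\frac h2\,p\Big(\frac m2\Big)-[q^m]EW_\sigma+O(d(m)e^{-ch^{1/6}}),
\end{equation}
where
\[
W_\sigma=\sum_kw(k)q^k=\Big(\frac{2+q}{1-q^2}-U_\sigma\Big)\Psi-V_\sigma.
\]
The factor in front of $\Psi$ is $1+q/(1-q^2)$ for $\sigma=1$, and $(2-q)/(1-q^2)$ for $\sigma=-1$. Below $\tau$ is the divisor function, taken to be zero at nonintegers.

\begin{lemma}\label{odd}
For every odd $m\geq1$ and both signs $\sigma$, we have $[q^m]EW_\sigma>0$.
\end{lemma}

\begin{proof}
The series $(1-q^2)E$ is even, with nonnegative coefficients and constant term $1$. So it suffices to show that the partial sums of $w(1),w(3),\dots$ are positive.

Let $k$ be odd. Let $n_0$ and $n_1$ count the even and odd triangular numbers in $[0,k]$, and put $\chi=(-1)^{\lfloor\sqrt{k/2}\rfloor}$. Then $w(k)=v_\sigma(k)-(\tau(k)-1)$, where
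\[
v_+(k)=n_0+\mathbf 1_{k\ \mathrm{triangular}}-\chi,\qquad v_-(k)=2n_1-n_0+\chi.
\]
Pairing complementary divisors gives
\[
\sum_{k\ \mathrm{odd}}(\tau(k)-1)q^k=\frac{q^3}{1-q^2}+\sum_{j\ge3,\ j\ \mathrm{odd}}q^{j^2}\frac{1+q^{2j}}{1-q^{2j}}.
\]
Let $e(1)=0$, and for $k\ge3$ let $e(k)$ count the odd squares up to $k$. Since $1+2\lfloor i/j\rfloor\le1+i$ for $j\ge3$, the partial sums of $\tau(k)-1$ are at most those of $e(k)$.

For $k\ge91$, choose $a\ge3$ with $\binom{4a+2}2\le k<\binom{4a+6}2$. Then $n_0$ and $2n_1-n_0$ are at least $2a+1$, and $k<(4a+1)^2$. Hence $v_\sigma(k)\ge2a\ge e(k)$. For smaller odd $k$ we have the following values.
\[
\begin{array}{c|ccccccc}
k&1&3\text{--}7&9&11\text{--}23&25\text{--}47&49\text{--}79&81\text{--}89\\\hline
e(k)&0&1&2&2&3&4&5\\
\min v_+&1&2&1&2&3&4&6\\
\min v_-&2&1&3&2&3&4&6
\end{array}
\]
Thus all partial sums of $v_\sigma(k)-e(k)$ are positive.
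\end{proof}

\begin{lemma}\label{even}
Put $H(x)=[q^{2x}]EW_\sigma/p(x)$ and $\zeta=\pi/\sqrt{6x}$. For large $x$,
\[
2H(x)=\sqrt\pi\,\zeta^{-3/2}+\frac2\zeta\log\frac1\zeta+O\Big(\frac1\zeta\Big),\qquad H(x+1)-H(x)\gg x^{-1/4}.
\]
\end{lemma}

\begin{proof}
We have $H(x)=\sum_iw(2i)p(x-i)/p(x)$. The definition of $W_\sigma$ gives
\[
w(2i)=\sqrt i+\tfrac12\tau(i)+\tau(i/2)+O(1).
\]
The terms with $i>x^{2/3}$ are negligible. The first claim follows from \eqref{pratio} and $\sum_i\tau(i)e^{-i\zeta}=\zeta^{-1}\log(1/\zeta)+O(1/\zeta)$. For the second, use the second estimate in \eqref{pratio}. The finitely many negative $w(2i)$ contribute $O(\zeta^3)$, and the others contribute $\gg\zeta^3\sum_ii^{3/2}e^{-i\zeta}\gg\zeta^{1/2}$.
\end{proof}

\subsection{The two thresholds}
\begin{proof}[Proof of Theorem \ref{main}]
The inequality $A_0(y)>B_0(y)$ says that $y+y^2>u$. This is equivalent to $(y+y^2)(1+y+y^2)>2y$, that is, to $y>y_0$. So $G_0$ is positive on $(0,t_0)$ and negative on $(t_0,\infty)$. Evaluating the explicit formulas at $t_0\approx1.040693$ gives
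\begin{gather*}
\delta G_0\approx-0.068641,\qquad\delta^2G_0\approx0.050865,\\
G_1\approx-0.062664,\qquad\delta G_1\approx-0.061779,\qquad G_2\approx8.0672+0.2111\sigma.
\end{gather*}
In particular the zero $t_0$ is simple. Let $h$ be large, put $m=n-h$ and $\Lambda=\pi h(3m)^{-3/4}$, and let $z,t$ be as in Proposition \ref{critical}.

\emph{The range $\frac12\le t\le2$.} Regard $G_0+zG_1+z^2G_2$ as a function of a real variable $n$. Away from $t=t_0$ it has the sign of $G_0$ and is bounded away from zero. Near $t_0$ its derivative is positive and of order $h^{-2}$. So it has a single zero $n_*$. The error in Proposition \ref{critical} is $O(h^{-3})$, and hence $a_h(n)-b_h(n)$ has the sign of $n-n_*$ when $|n-n_*|>C/h$. This leaves at most one integer undecided. There is therefore exactly one transition in this range, and the last negative value is at $\lfloor n_*+O(1/h)\rfloor$.

To find $n_*$, write $t=t_0e^\lambda$, $z=t/h$ and $\lambda=\lambda_1t_0/h+\lambda_2(t_0/h)^2+O(h^{-3})$. With all functions evaluated at $t_0$, we find
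\[
\lambda_1=-\frac{G_1}{\delta G_0},\qquad\lambda_2=-\frac{\frac12\lambda_1^2\,\delta^2G_0+\lambda_1(\delta+1)G_1+G_2}{\delta G_0}.
\]
Since $n_*+\frac1{24}=\kappa_2h^2e^{-2\lambda}$, we get $n_*=\kappa_2h^2+\kappa_1h+\kappa_0+O(1/h)$ with
\begin{equation}\label{kappa}
\kappa_1=-\frac{\pi^2\lambda_1}{6t_0},\qquad\kappa_0=\frac{\pi^2}6(\lambda_1^2-\lambda_2)-\frac1{24}.
\end{equation}

\emph{The range $\frac12\le\Lambda\le2$ with $m=2x$ even.} By \eqref{diff},
\[
\frac{a_h(n)-b_h(n)}{p(x)}=\frac h2-H(x)+O(e^{-ch^{1/6}}).
\]
By Lemma \ref{even}, the left side is strictly decreasing in $x$. It changes sign, because $2H(x)\sim h/\Lambda$. Let $M_h$ be the first $n$ in this range at which it is negative. There
\[
h=\sqrt\pi\,\zeta^{-3/2}+2\zeta^{-1}\log(1/\zeta)+O(1/\zeta).
\]
Solving for $m=\pi^2/(3\zeta^2)$ gives the stated formula for $M_h$.

\emph{The remaining $n$.} With $y$ as in Theorem \ref{uniform}, that theorem and \eqref{HR} give
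\[
\frac{a_h(n)}{b_h(n)}\sim\frac{2\log(1+y)+\mathbf 1_{m\ \mathrm{even}}\,y\Lambda}{\log(1+y+u)},\qquad\Lambda\asymp m^{-1/4}\log(1/y).
\]
Consider a sequence with $h,m\to\infty$, the parity of $m$ fixed, $y\to y_*\in[0,1]$ and $\Lambda\to\Lambda_*\in[0,\infty]$. If $y_*>0$, then $\Lambda_*=0$ and the ratio tends to $A_0(y_*)/B_0(y_*)$. If $y_*=0$, it tends to $2/3$ for odd $m$ and to $(2+\Lambda_*)/3$ for even $m$. By compactness there is an $m_0$ such that, for $h,m\ge m_0$:
\begin{itemize}
\item $a_h(n)>b_h(n)$ if $t<\frac12$, or if $m$ is even and $\Lambda>2$;
\item $a_h(n)<b_h(n)$ if $t>2$ and either $m$ is odd or $\Lambda<\frac12$.
\end{itemize}
Finally let $m<m_0$, and let $h$ be large. By \eqref{diff} and Lemma \ref{odd}, $a_h(n)-b_h(n)$ is positive for even $m$ and negative for odd $m$. This accounts for every $n\ge h$.
\end{proof}

\subsection{A bound for every $h$}
We use the theorem of Dong and Ji \cite{DJ} that $d(x)^2\ge d(x-1)d(x+1)$ for $x\ge33$. We also use $d(x)\ge2^{\sqrt{2x}-3}$. This holds because, when $x\ge\binom{k+2}2$, every subset of $\{1,\dots,k\}$ can be completed to a partition of $x$ by one larger part.

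\begin{lemma}\label{ratio}
For $x\ge1000$ we have $\log\big(d(x)/d(x-1)\big)\le\pi/\sqrt{12(x-1)}$.
\end{lemma}

\begin{proof}
Call the left side $w$, and assume $w>0$. Let $o(k)$ be the sum of the odd divisors of $k$. Logarithmic differentiation of $D$ gives $xd(x)=\sum_ko(k)d(x-k)$. Since $d(31)=340$, the terms with $x-k\le31$ total at most $32\cdot340x^2\le d(x)$. In the other terms, log-concavity gives $d(x-k)\le e^{-kw}d(x)$. By convexity of the summand,
\[
x-1\le\sum_{j\ \mathrm{odd}}\frac j{e^{jw}-1}\le\frac12\int_0^\infty\frac{j\,dj}{e^{jw}-1}=\frac{\pi^2}{12w^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
As $N_2=0$ and $N_3=7$ by \cite{BBCFW}, we may assume $h\ge4$. Then $n\ge1600$. Put $w=0.973/\sqrt n$ and $\Sigma=\sum_{j<n}d(j)$. Lemma \ref{ratio} gives $d(n-k)\ge e^{-kw}d(n)$ for $0\le k\le\lceil0.13n\rceil$. Therefore $d(n-h)\ge0.9\,d(n)$ and
\[
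\frac\Sigma{d(n)}\ge(1-e^{-5})\Big(\frac1w-\frac12\Big)\ge1.02\sqrt n-0.5\ge10.2h-0.5.
\]

In \eqref{gfa}, replace each event $R\ge r$ by the smaller event that there are at least $r$ parts equal to $1$. The term with index $k$ in $S_h$ or $S_{h-1}$ has $r\le2k-h+1$. Its contribution to $a_h(n)$ is thus at least
\[
\sum_{i\ge1}d(n-r-2ik)\ge\frac1{2k}\sum_{j\le n-r-2k}d(j)\ge\frac{\Sigma-(4k-h)d(n)}{2k}.
\]
Similarly the first column contributes at least $d(n-h)$. The sums $S_h$ and $S_{h-1}$ have $h$ terms in all. Let $\alpha_h$ be the sum of their weights $1/(2k)$; this is the constant $\alpha_h$ of \cite{CDH}. Then
\[
a_h(n)\ge\alpha_h\Sigma-(2-\alpha_h)h\,d(n)+d(n-h).
\]
Since $\alpha_{h+1}-\alpha_h=(-1)^{h-1}/(2h(h+1))$, we have $\alpha_h\ge\alpha_5=41/60$. Hence $\alpha_h-\beta_h>0.13$ and $2-\alpha_h<1.32$. Also $2^h+n\le0.01\,d(n)$. Combining these bounds with \eqref{bupper} gives
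\[
\frac{a_h(n)-b_h(n)}{d(n)}\ge0.13(10.2h-0.5)-1.32h+0.9-0.26>0.\qedhere
\]
\end{proof}

\section{Final Remarks}\label{Final}

We have not computed how large $h$ must be in Theorem \ref{main}. Theorem \ref{effective} reduces the values of $N_4,\dots,N_{10}$ conjectured in \cite{BBCFW} to a computation with $n<10^4$, which we have not carried out. Those values and Theorem \ref{main} suggest that the constant $100$ can be replaced by $1$. By Theorem \ref{main}, it cannot be replaced by anything below $\kappa_2$.

Cossaboom \cite{Cos} proved the analogue of Conjecture \ref{conj} for self-conjugate partitions and partitions into distinct odd parts. It would be interesting to know whether a telescoping identity like Theorem \ref{gf} determines the thresholds there as well.

\end{document}
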